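\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\mq}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Subconvexity from Linnik's basic lemma]{Subconvexity from Linnik's basic lemma and sparse sets of Heegner points in shrinking balls}
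\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\equiv 3 \pmod 4$ be prime, let $\xi$ be a class group character of $\mq(\sqrt{-D})$ with theta series $\Theta_\xi$, and let $u_j$ run over the Hecke--Maass cusp forms of level one. We show that
$\sum_{t_j\le T}L(u_j\times\Theta_\xi,1/2)\ll D^{1/2+\eps}(T^6/D)^{25/512}$ for $1\le T\le D^{1/6}$.
Thus the sum of nearly $D^{1/3}$ central values lies below the convexity bound for one of them. A version for subgroups shows that Heegner points equidistribute along every coset of index at most $D^{25/512-\eps}$, and along almost every coset of index at most $D^{25/256-\eps}$. It also gives a power saving for the variance in balls of radius as small as $D^{-1/6+\eps}$.

The proof shows that Linnik's basic lemma improves itself. It uses the spectral gap and the recently proved Riemann hypothesis for abelian $L$-functions, and needs no amplifier.
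\end{abstract}
\maketitle

\section{Introduction}
\subsection{Mean squares of Weyl sums}
Let $D>3$ be a prime with $D\equiv3\pmod 4$, and let $\chi=(\frac{\cdot}{D})$. The class group $\Cl$ of $\mq(\sqrt{-D})$ has odd order $h=\pi^{-1}\sqrt D\,L(1,\chi)=D^{1/2+o(1)}$. A class $\fa$ determines the Heegner point $z(\fa)\in X=SL_2(\mz)\backslash\mh$ for which $\mz+\mz z(\fa)$ is homothetic to $\fa$. For functions $\omega$ on $\Cl$ and $f$ on $X$, put
\[
W(\omega,f)=\sum_{\fa\in\Cl}\omega(\fa)f(z(\fa)).
\]
Let $u_j$ be an orthonormal basis of Hecke--Maass cusp forms for $d\mu=y^{-2}dx\,dy$, with spectral parameters $t_j$. The distribution of the weighted Heegner points at scale $1/T$ is governed by
\begin{equation}
\cV(\omega,T)=\sum_{t_j\le T}|W(\omega,u_j)|^2+\frac1{4\pi}\int_{-T}^{T}|W(\omega,E(\cdot,\tfrac12+it))|^2\,dt.
\end{equation}
For a character $\xi$ of $\Cl$, the formula of Waldspurger and Zhang \cite{W,Z} gives
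\begin{equation}\label{eq:period}
|W(\xi,u_j)|^2\asymp\frac{\sqrt D\,L(u_j\times\Theta_\xi,1/2)}{L(\mathrm{sym}^2u_j,1)},
\end{equation}
with absolute implied constants.

Linnik's basic lemma \cite{Lin,EMV} is an upper bound of the right order, up to $D^\eps$, for the number of close pairs of Heegner points. In spectral form it reads
\begin{equation}\label{eq:linnik}
\cV(\xi,T)\ll D^{\eps}(D+T^2\sqrt D).
\end{equation}
For bounded $T$ this is the convexity bound $L(u_j\times\Theta_\xi,1/2)\ll D^{1/2+\eps}$. It narrowly fails to imply equidistribution, and it does so at every scale $T\le D^{1/4}$.

The known power savings over \eqref{eq:linnik} come from subconvexity for the individual terms. For $\xi=1$ the $L$-function factors, and the first saving is due to Duke \cite{D}, following Iwaniec \cite{Iw1}. Young's hybrid Weyl bound \cite{Y}, which extends the work of Conrey and Iwaniec \cite{CI}, gives $\cV(1,T)\ll T^2D^{5/6+\eps}$. This improves on \eqref{eq:linnik} for $T<D^{1/12}$. For $D^{1/12}\le T\le D^{1/4}$, the bound of Humphries and Radziwi\l\l\ \cite{HR} is $D^{1+\eps}$. For $\xi\ne1$ the $L$-function has degree four and no Weyl bound is available. Here subconvexity was proved by Michel \cite{M} and by Harcos and Michel \cite{HM}, who saved less than $1/1000$ in the exponent. See \cite{MV2,HY} for later work on general Rankin--Selberg $L$-functions.

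We estimate the whole mean square at once. Let $\theta=7/64$ be the Kim--Sarnak exponent \cite{KS}, and put
\[
\delta=\frac{1-2\theta}{16}=\frac{25}{512}.
\]
\begin{mytheo}\label{thm:main}
Let $H$ be a subgroup of $\Cl$ of index $I$, let $C_1,\dots,C_J$ be distinct cosets of $H$, and let $\xi$ be a character of $\Cl$. If $T\ge1$ and $I^8T^6\le D$, then
\begin{equation}\label{eq:main}
\frac1J\sum_{i=1}^J\cV(\xi 1_{C_i},T)\ll_\eps\frac{D^{1+\eps}}{I\sqrt J}\Big(\frac{T^6}{D}\Big)^{\delta}.
\end{equation}
\end{mytheo}
Take $I=J=1$ and use \eqref{eq:period} with $L(\mathrm{sym}^2u_j,1)\ll t_j^\eps$. This gives

\begin{mycoro}\label{cor:L}
For every character $\xi$ of $\Cl$ and $1\le T\le D^{1/6}$,
\[
\sum_{t_j\le T}L(u_j\times\Theta_\xi,1/2)\ll_\eps D^{1/2+\eps}(T^6/D)^{\delta}.
\]
In particular $L(u_j\times\Theta_\xi,1/2)\ll_{u_j,\eps}D^{7/16+\theta/8+\eps}=D^{231/512+\eps}$.
\end{mycoro}

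The proof uses the Riemann hypothesis for Dirichlet $L$-functions, proved by Alp\"oge with Claude (see \cite{Ba,Liu1}). When $I>1$ it also uses the Riemann hypothesis for finite order Hecke characters of $\mq(\sqrt{-D})$ \cite[Corollary 1.2]{Liu2}. These results are very recent, and a reader who prefers may regard them as hypotheses. Nothing is assumed about the zeros of $L(u_j\times\Theta_\xi,s)$.

The theorem falls short of the natural goals in several ways. We treat only prime $D$. We reach $T=D^{1/6}$, whereas the Lindel\"of hypothesis for $L(u_j\times\Theta_\xi,1/2)$ would reach $D^{1/4}$. For $\xi=1$ and small $T$ the Weyl bound is stronger than ours, and we improve neither that bound nor the radius $D^{-1/24}$ that \cite{Y} yields for an individual ball.

\subsection{Arithmetical applications of the mean square bound}
Michel and Venkatesh \cite{MV1} conjectured that the Heegner points in a coset of $H$ equidistribute as soon as $|H|$ exceeds a fixed power of $D$. Harcos and Michel \cite{HM} proved this when the index is at most a very small power of $D$. We obtain the following ranges.

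\begin{myprop}\label{prop:sparse}
Fix $\eps>0$, and let $D\to\infty$ through primes $\equiv 3\pmod 4$.
\begin{enumerate}
\item If $I\le D^{25/512-\eps}$, then the points $z(\fa)$, $\fa\in C$, equidistribute in $X$ for every coset $C$ of $H$.
\item If $I\le D^{25/256-\eps}$, then they equidistribute for all but $o(I)$ cosets.
\end{enumerate}
\end{myprop}
With $\theta=0$ the two exponents would be $1/16$ and $1/8$. The Lindel\"of hypothesis would give $1/4$ and $1/2$. A quantitative statement and a result on shrinking balls appear in the next section.

\section{Applications}\label{sec:app}
Besides Theorem \ref{thm:main} we use the form of \eqref{eq:linnik} for cosets, proved in Lemma \ref{lem:linnik} below:
\begin{equation}\label{eq:linnikC}
\cV(1_C,U)\ll D^\eps I^{-1}(D+U^2\sqrt D)\qquad(U\ge1,\ I\le D^{1/4}).
\end{equation}

\begin{mytheo}\label{thm:equi}
Let $f\in C_c^\infty(X)$ and $I\le D^{1/9}$. For distinct cosets $C_1,\dots,C_J$ of $H$,
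\[
\frac1J\sum_{i=1}^J\Big|\frac1{|H|}\sum_{\fa\in C_i}f(z(\fa))-\frac3\pi\int_Xf\,d\mu\Big|^2\ll_{f,\eps}\frac{I}{\sqrt J}D^{-\delta+\eps}.
\]
\end{mytheo}
\begin{proof}
Expand $f$ spectrally. The constant function gives the main term. The part of $f$ with spectral parameter above $U$ has $L^2$-norm $O_{f,A}(U^{-A})$, so by \eqref{eq:linnikC} the parameters above $D^\eps$ contribute negligibly. By the inequalities of Cauchy and Bessel, the remaining part has square at most $|H|^{-2}\|f\|_2^2\,\cV(1_{C_i},D^\eps)$. Now apply Theorem \ref{thm:main}, noting that $|H|^2=D^{1+o(1)}I^{-2}$.
\end{proof}
The cases $J=1$ and $J=I$ give Proposition \ref{prop:sparse}.

Next let $B_R$ be a hyperbolic ball of radius $R\le 1$. Let $n_C(z,R)$ be the number of pairs $(\fa,\gamma)\in C\times PSL_2(\mz)$ such that $\gamma z(\fa)$ is within distance $R$ of $z$. Its mean value over $z\in X$ is $\frac3\pi|H|\mu(B_R)$.

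\begin{mytheo}\label{thm:balls}
If $R\le1$ and $I\le(R^6D)^\delta$, then for every coset $C$ of $H$,
\[
\int_X\Big|\frac{n_C(z,R)}{\frac3\pi|H|\mu(B_R)}-1\Big|^2d\mu(z)\ll_\eps I\,(R^6D)^{-\delta}D^\eps.
\]
\end{mytheo}
\begin{proof}
The Selberg transform of the indicator function of $B_R$ is $\ll\mu(B_R)(1+R|t|)^{-3/2}$ for real $t$ (see \cite{H}). By Parseval's identity the integral is
\[
\ll|H|^{-2}\sum_{U}(RU)^{-3}\,\cV(1_C,U),
\]
where $U$ runs over $R^{-1},2R^{-1},4R^{-1},\dots$. Put $U_0=(D/I^8)^{1/6}$. By Theorem \ref{thm:main}, the terms with $U\le U_0$ satisfy the stated bound. By \eqref{eq:linnikC}, the others contribute
\[
\ll I(RU_0)^{-3}D^\eps=I^5(R^6D)^{-1/2}D^\eps,
\]
which is acceptable because $5\delta<1/2$.
\end{proof}

So there is a power saving whenever $R\ge D^{-1/6+\eps}$, even for cosets whose index is a small power of $D$. For the full class group, Humphries \cite{H} deduced the range $R\ge D^{-1/12+\eps}$ from \cite{Y}. In the analogous problem on the sphere, Linnik's ergodic method treats almost all balls down to the optimal radius under a splitting condition \cite{EMV}, but it does not give a power saving.

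\section{High-level sketch of the method}
Take $I=1$ and $\xi\ne1$, so that there are no main terms, and ignore factors $D^\eps$. Let $r(n)$ be the number of ideals of norm $n$, and let $r_\xi(n)$ be the $n$-th coefficient of $\Theta_\xi$.

If the prime $N\asymp P$ splits, then the Heegner points lift to $X_0(N)$, and the forms of level one are among those of level $N$. Positivity and the Gross--Zagier count of close pairs give
\[
\frac{\cV(\xi,T)}{P}\ll T^2\sqrt D+T^2\sum_{k\le K}r(k)\,r_\xi(D+Nk),\qquad K=\frac{D}{PT^2}.
\]
Estimating the sum trivially recovers \eqref{eq:linnik}, with no loss as long as $PT^2\le\sqrt D$. We may therefore average over $N$ for free. This device is due to Iwaniec \cite{Iw1}, and the use of the Gross--Zagier count to evaluate such first moments goes back to Michel and Ramakrishnan \cite{MR}.

Cauchy's inequality in $k$, as in Linnik's dispersion method, removes $r(k)$ and leaves
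\begin{equation}\label{eq:sketch}
\sum_{k\le K}r_\xi(D+Nk)\,r_\xi(D+N'k),\qquad N<N'.
\end{equation}
As a shifted convolution sum for a form of level $D$, this is far too short for the usual methods. However, the two arguments $j_1,j_2$ satisfy
\[
N'j_1-Nj_2=D(N'-N),
\]
and this is again an equation of Gross--Zagier type. That is the main observation of the paper. It identifies \eqref{eq:sketch} with a count of pairs of Heegner points of discriminant $-D$ on $X_0(NN')$, where a Hecke translate of degree $m=N'-N$ of one point lies in a thin annulus of radius about $\log(P/m)$ around the other.

We expand this count spectrally and bound the Weyl sums of level $NN'$ by Linnik's lemma. Compared with the trivial bound, the Hecke operator saves $m^{1/2-\theta}$ and the annulus saves $(P/m)^{1/2-\theta}$. The result is that \eqref{eq:sketch} is
\[
\ll KP^{-1/2+\theta}\big(1+P^2T^3D^{-1/2}\big).
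\]
The choice $P=(D/T^6)^{1/4}$ gives $\cV(\xi,T)\ll DP^{-1/4+\theta/2}$, which is \eqref{eq:main}.

\section{Initial setup}
Let $\cO$ be the ring of integers of $\mq(\sqrt{-D})$. We use the same letter for an ideal and its class. For a function $F$ on $\Cl$, put
\[
r_F(n)=\sum_{\fa\subset\cO,\ \Nm\fa=n}F(\fa),\qquad\langle F\rangle=\frac1h\sum_{\fa\in\Cl}F(\fa),
\]
and write $r_x$ when $F$ is the indicator function of one class $x$. If $|F|\le1$ then $r_F(n)\ll n^\eps$. Also $r_F(n)=0$ when $\chi(n)=-1$. We write $c_b(n)$ for the Ramanujan sum and $\sigma(n)$ for the sum of the divisors of $n$.

Call an integral ideal $\fn$ \emph{admissible} if its norm $M$ is squarefree and prime to $D$. The curve $X_0(M)$ has volume $\frac\pi3\sigma(M)$. Through $z\mapsto(\mz+\mz z,\ \mz+\mz Mz)$ it classifies lattices with a cyclic sublattice of index $M$, up to homothety. Let $z(\fa,\fn)\in X_0(M)$ correspond to $(\fa,\fn\fa)$. This point lies above $z(\fa)$. Define $W_\fn(\omega,f)=\sum_\fa\omega(\fa)f(z(\fa,\fn))$.

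We write $\int_{(M)}\cdots d\phi$ for the sum over an orthonormal basis of Maass cusp forms on $X_0(M)$, plus the usual integrals over the Eisenstein series. The constant function is excluded. We take each $\phi$ to be an eigenfunction of the Hecke operators $T_m$ with $(m,M)=1$. By \cite{KS}, the normalized eigenvalues and the spectral parameters satisfy
\begin{equation}\label{eq:KS}
\lambda_\phi(m)\ll m^{\theta+\eps},\qquad t_\phi\in\mr\cup i[-\theta,\theta].
\end{equation}
Put $\cV_\fn(\omega,U)=\int_{(M),\,|t_\phi|\le U}|W_\fn(\omega,\phi)|^2d\phi$. Then
\begin{equation}\label{eq:old}
\cV(\omega,U)\le\sigma(M)\,\cV_\fn(\omega,U).
\end{equation}
For the cusp forms this holds because the $\sigma(M)^{-1/2}u_j$ are orthonormal on $X_0(M)$. For the Eisenstein series it follows from Cauchy's inequality and $E(z,s)=\sum_{\mathfrak c}w_{\mathfrak c}^sE_{\mathfrak c}(z,s)$, where the widths $w_{\mathfrak c}$ of the cusps add up to $\sigma(M)$.

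Let $u(z,w)=|z-w|^2/(4\,\mathrm{Im}\,z\,\mathrm{Im}\,w)$. A function $\kappa\in C_c^\infty([0,\infty))$ has Selberg transform
\begin{equation}\label{eq:selberg}
\widehat\kappa(t)=4\pi\int_0^\infty\kappa(u)\,\mathsf P_{-1/2+it}(1+2u)\,du,
\end{equation}
where $\mathsf P$ is the Legendre function. For $(m,M)=1$, let
\[
\cK_m(z,w)=\sum_{\gamma}\kappa(u(\gamma z,w)),
\]
where $\gamma$ runs, modulo $\pm1$, over the integer matrices of determinant $m$ whose lower left entry is divisible by $M$. Applying $T_m$ to the pre-trace formula \cite[Theorem 7.4]{Iw2} gives
\begin{equation}\label{eq:pretrace}
\cK_m(z,w)=\frac{12\,\sigma(m)}{\sigma(M)}\int_0^\infty\kappa(u)\,du+\sqrt m\int_{(M)}\lambda_\phi(m)\,\widehat\kappa(t_\phi)\,\phi(z)\overline{\phi(w)}\,d\phi.
\end{equation}

\section{Analytic properties of the Selberg transform}
We need one kernel adapted to a small ball, and a bound for kernels supported in a thin annulus.

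\begin{mylemma}\label{lem:ball}
For $U\ge1$ there is a smooth function $\kappa_U:\mr\to\mr$, supported in $|u|\le U^{-2}/10$, with $\kappa_U^{(i)}\ll_iU^{2+2i}$. On $\mr\cup i[-\frac12,\frac12]$ its transform is nonnegative, and it is $\gg1$ for $|t|\le U$.
\end{mylemma}
\begin{proof}
Fix a smooth even $g_0\ge0$, supported in $[-\frac12,\frac12]$, with integral $1$ and nonnegative Fourier transform. Put $g(r)=Ug_0(Ur)$ and
\[
q(v)=\tfrac12g(2\,\mathrm{arsinh}\sqrt v),\qquad\kappa_U(u)=-\frac1\pi\int_0^\infty q'(u+y)\,y^{-1/2}dy.
\]
Then $\widehat\kappa_U(t)=\int g(r)e^{irt}dr$ by \cite[\S1.8]{Iw2}, which gives the claims about the transform. Now $g_0(x)$ is a smooth function of $x^2$, and $(\mathrm{arsinh}\sqrt v)^2$ is analytic for $|v|<1$. Hence $q$ extends smoothly to $v\ge-U^{-2}/10$, with $q^{(i)}\ll U^{1+2i}$, and it vanishes for $v\ge U^{-2}/10$. The bounds for $\kappa_U^{(i)}$ follow. Finally, multiply by a smooth cutoff that equals $1$ for $u\ge0$.
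\end{proof}

\begin{mylemma}\label{lem:annulus}
Let $u_0,T\ge1$. Suppose $\kappa$ is supported in $|u/u_0-1|\le T^{-2}/10$ and $\kappa^{(i)}\ll_i(T^2/u_0)^i$. Then for $t\in\mr\cup i[-\theta,\theta]$,
\[
\widehat\kappa(t)\ll T^{-2}u_0^{1/2+\theta+\eps}(1+|t|)^{-1/2}(1+|t|/T^2)^{-2}.
\]
\end{mylemma}
\begin{proof}
On the support write $1+2u=\cosh r$, so that $r\ge1$ and $e^r\asymp u_0$. We use Mehler's formula
\[
\mathsf P_{-1/2+it}(\cosh r)=\frac{\sqrt2}\pi\int_0^r\frac{\cos(ts)\,ds}{\sqrt{\cosh r-\cosh s}},
\]
in which $\cosh r-\cosh s\gg e^r\min(1,r-s)$. For $|t|\le1$ the trivial bound is $O(re^{(\theta-1/2)r})$. For real $|t|>1$, estimate the range $s>r-|t|^{-1}$ trivially and the rest by the second mean value theorem. This gives $O(e^{-r/2}|t|^{-1/2})$. By \eqref{eq:selberg} we obtain the lemma without its last factor.

To obtain that factor, apply the same bound to $T^{-4}\mathcal D\kappa$, where $\mathcal D=u(u+1)\partial_u^2+(2u+1)\partial_u$ is the radial Laplacian. This function is $O(1)$, and its transform is $-T^{-4}(\frac14+t^2)\widehat\kappa(t)$.
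\end{proof}

\section{Pairs of Heegner points}
For $\fn_1=\cO$ the following is the count of Gross and Zagier \cite[Chapter II]{GZ}. We need to let the two points have opposite level structures at some primes, so we give a proof. Put $r_y(0)=\frac12$, and let $\nu(j)=2$ if $D\mid j$ and $\nu(j)=1$ otherwise.

\begin{mylemma}\label{lem:GZ}
Let $\fn_1,\fn_2$ be admissible ideals with coprime norms $N_1,N_2$. Let $M=N_1N_2$ and $(m,M)=1$. For $\fa_1,\fa_2\in\Cl$ put
\begin{equation}\label{eq:xy}
x=\fa_1\fa_2^{-1}\fn_1^{-1},\qquad y=\fa_1^{-1}\fa_2^{-1}\fn_2^{-1}.
\end{equation}
Then
\[
\cK_m\big(z(\fa_2,\fn_1\fn_2),z(\fa_1,\overline\fn_1\fn_2)\big)=\sum_{\substack{j_1\ge1,\ j_2\ge0\\N_1j_1-N_2j_2=Dm}}\nu(j_2)\,r_x(j_1)\,r_y(j_2)\,\kappa\Big(\frac{N_2j_2}{Dm}\Big).
\]
\end{mylemma}
Since $h$ is odd, $(\fa_1,\fa_2)\mapsto(x,y)$ is a bijection of $\Cl\times\Cl$.

\begin{proof}
Call the two points $z$ and $w$, and represent the classes by ideals prime to $D$. To $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ attach the $\mz$-linear map $\varphi:\mz+\mz w\to\mz+\mz z$ with $\varphi(w)=az+b$ and $\varphi(1)=cz+d$. Write $\varphi(v)=\alpha v+\beta\overline v$. Then $\gamma z=(\alpha w+\beta\overline w)/(\alpha+\beta)$, so $(\gamma z-w)/(\gamma z-\overline w)=-\beta/\alpha$. Hence
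\begin{equation}\label{eq:u}
u(\gamma z,w)=\frac{|\beta|^2}{|\alpha|^2-|\beta|^2}.
\end{equation}
This quantity is unchanged when the lattices are rescaled. The condition $M\mid c$ says that $\varphi$ respects the sublattices. So we must sum $\kappa$ of \eqref{eq:u}, modulo sign, over the $\alpha,\beta\in\mq(\sqrt{-D})$ with
\[
\varphi(\fa_1)\subset\fa_2,\qquad\varphi(\overline\fn_1\fn_2\fa_1)\subset\fn_1\fn_2\fa_2,\qquad(|\alpha|^2-|\beta|^2)\frac{\Nm\fa_1}{\Nm\fa_2}=m.
\]
Put $A=\alpha\sqrt{-D}$, $B=\beta\sqrt{-D}$, $\fA=A\fa_1\fa_2^{-1}$ and $\fB=B\overline\fa_1\fa_2^{-1}$. The third condition becomes $\Nm\fA-\Nm\fB=Dm$, and \eqref{eq:u} becomes $\Nm\fB/(Dm)$. We examine the other two conditions locally.

Let $p\ne D$, and use generators to identify both $\fa_i\otimes\mz_p$ with $\cO_p=\cO\otimes\mz_p$. Then $\varphi$ becomes $v\mapsto\alpha'v+\beta'\overline v$, where $\alpha',\beta'$ are local generators of $\fA,\fB$. As $p$ is unramified, this map preserves $\cO_p$ exactly when $\alpha',\beta'\in\cO_p$.

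Suppose also that $p\mid M$, and let $\fp$ be the prime above $p$ dividing $\overline\fn_1\fn_2$. Write $\cO_p=\mz_p\times\mz_p$ with $\fp=p\mz_p\times\mz_p$. The image of $(0,1)$ is $(\beta'_1,\alpha'_2)$. Thus $\fp$ maps into $\fp$ exactly when $\fp\mid\fB$, and into $\overline\fp$ exactly when $\overline\fp\mid\fA$. The second condition therefore says that $\fn_1\mid\fA$ and $\fn_2\mid\fB$.

At $p=D$, the requirement $\varphi(1),\varphi(\sqrt{-D})\in\cO_D$ is equivalent to $A,B\in\cO_D$ and $A+B\equiv0\pmod{\sqrt{-D}}$.

It follows that $\fA\fn_1^{-1}$ and $\fB\fn_2^{-1}$ are integral ideals in the classes $x$ and $y$ (the second may be zero), whose norms satisfy $N_1j_1-N_2j_2=Dm$. Conversely, such a pair determines $A$ and $B$ up to signs, and the norm equation forces $A^2\equiv B^2\pmod{\sqrt{-D}}$. If $D\nmid j_2$, two of the four choices of sign satisfy the congruence. If $D\mid j_2\neq0$, all four do. If $j_2=0$, there are two choices and both do. Dividing by $\pm1$ gives the stated weights.
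\end{proof}

We record the case $\fn_1=\cO$, $m=1$. Let $\omega=\xi1_C$, with $C$ a coset of $H$, and let $\fn$ be admissible of norm $M$. Put
\begin{equation}\label{eq:FG}
F=\overline\xi\,1_H,\qquad G=1_{C^{-2}\fn^{-1}},\qquad\eta=\langle F\rangle\in\{0,I^{-1}\}.
\end{equation}
Since $h$ is odd, $\overline{\omega(\fa_1)}\omega(\fa_2)=F(x)G(y)$. Also $|\sum_\fa\omega(\fa)|=\eta h$. The only ideal of norm $D$ is principal, so $j_2=0$ occurs exactly when $\fa_1=\fa_2$. Comparing Lemma \ref{lem:GZ} with \eqref{eq:pretrace}, we obtain
\begin{multline}\label{eq:moment}
\frac{12\eta^2h^2}{\sigma(M)}\int_0^\infty\kappa+\int_{(M)}\widehat\kappa(t_\phi)|W_\fn(\omega,\phi)|^2d\phi\\
=|H|\kappa(0)+\sum_{k\ge1}\nu(k)\,r_G(k)\,r_F(D+Mk)\,\kappa\Big(\frac{Mk}D\Big).
\end{multline}
Conjugation of ideals inverts classes, so $r_F$ is real.

\section{Ideals in progressions and Linnik's lemma}
The Riemann hypotheses quoted in the introduction imply the Lindel\"of bound for the same $L$-functions, uniformly in the conductor \cite[\S5.7]{IK}. We use this in the next lemma. For $(c,D)=1$ define
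\[
\varrho(n,c)=\frac1c\sum_{d\mid c}\frac{\chi(d)c_d(n)}d.
\]
This is multiplicative in $c$. Orthogonality of additive characters gives
\begin{equation}\label{eq:orth}
\sum_{n\bmod b}c_b(an+a')\,\varrho(n,b)=\frac{\chi(b)}b\,c_b(a')\qquad\text{if }(a,b)=1.
\end{equation}

\begin{mylemma}\label{lem:AP}
Let $F$ be a character of $\Cl$ times the indicator function of a coset. Let $1\le c<D$ and $1\le\Delta\le Y\le2D$. Suppose $\Phi$ is smooth on $[0,\infty)$, is supported in a subinterval of $[0,Y]$ of length $\Delta$, and satisfies $\Phi^{(i)}\ll\Delta^{-i}$ for $i\le2$. Then for every integer $n$,
\begin{align}
\sum_{j\ge1,\ j\equiv n\,(c)}r_F(j)\Phi(j)&=\langle F\rangle L(1,\chi)\varrho(n,c)\int_0^\infty\Phi+O(Y^{1/2}D^\eps),\label{eq:AP}\\
\sum_{j\ge1,\ j\equiv n\,(c)}\chi(j)\Phi(j)&\ll Y^{1/2}D^\eps.\label{eq:APchi}
\end{align}
\end{mylemma}
\begin{proof}
The function $F$ is an average of unimodular multiples of characters $\psi$ of $\Cl$. Put $g=(n,c)$ and $j=gj'$, and detect the congruence $j'\equiv n/g\pmod{c/g}$ with Dirichlet characters $\chi'$. The Hecke relation for $r_\psi$ gives
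\[
\sum_{j'}\frac{r_\psi(gj')\chi'(j')}{j'^s}=\sum_{e\mid g}\frac{\mu(e)\chi\chi'(e)r_\psi(g/e)}{e^s}\sum_{\fa\subset\cO}\frac{\psi(\fa)\chi'(\Nm\fa)}{\Nm\fa^s}.
\]
Hence $\sum_{j\equiv n\,(c)}r_F(j)j^{-s}$ is $\ll(D|s|)^\eps$ on $\mathrm{Re}\,s=\frac12$, and its only possible singularity to the right of this line is a simple pole at $s=1$.

To find the residue, let $Q$ be a quadratic form attached to a class $x$. Counting lattice points in an ellipse shows that
\[
\lim_{V\to\infty}\frac1V\sum_{j\le V,\ j\equiv n\,(c)}r_x(j)=\frac{L(1,\chi)}h\cdot\frac{\#\{v\bmod c:\ Q(v)\equiv n\}}{c^2}.
\]
The last fraction equals $\varrho(n,c)$, by the evaluation $\sum_{v\bmod d}e(aQ(v)/d)=\chi(d)d$ for $(aD,d)=1$. In particular the densities $\varrho(\cdot,c)$ are compatible under reduction of the modulus.

On the critical line, integration by parts bounds the Mellin transform of $\Phi$ by
\[
O\big(Y^{1/2}|s|^{-1}\min(1,Y/(\Delta|s|))\big).
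\]
Mellin inversion and a shift of contour give \eqref{eq:AP}. The proof of \eqref{eq:APchi} is the same, and there is no pole because $\chi\chi'$ is never principal.
\end{proof}

Taking $c=1$ and a smooth majorant, we find for any coset $C$ of $H$ that
\begin{equation}\label{eq:count}
\sum_{1\le k\le Y}r_{1_C}(k)\ll D^\eps(Y/I+Y^{1/2})\qquad(0<Y\le D).
\end{equation}

\begin{mylemma}[Linnik's lemma for cosets]\label{lem:linnik}
Let $I\le D^{1/4}$, let $\omega=\xi1_C$, and let $\fn$ be admissible of norm $M$. For all $U\ge1$,
\[
\cV_\fn(\omega,U)\ll\frac{D^\eps}I\Big(\frac DM+U^2\sqrt D\Big).
\]
\end{mylemma}
\begin{proof}
Take $\kappa=\kappa_U$ in \eqref{eq:moment}. Every term on the left is nonnegative, the first because $4\pi\int_0^\infty\kappa_U=\widehat\kappa_U(i/2)$. On the right use $r_F\ll D^\eps$ and \eqref{eq:count} with $Y=D/(MU^2)$. This gives
\[
\cV_\fn(\omega,U)\ll D^\eps\Big(\frac{U^2\sqrt D}I+\frac D{MI}+U\sqrt{\frac DM}\Big).
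\]
Since $I\le D^{1/4}$, the third term is at most the geometric mean of the first two.
\end{proof}

\section{The dispersion estimate}
From now on we work under the hypotheses of Theorem \ref{thm:main}, with $F$ and $\eta$ as in \eqref{eq:FG}. Put
\[
P=(D/T^6)^{1/4},\qquad K=\frac D{PT^2},\qquad Z=\sqrt P.
\]
These parameters satisfy
\begin{equation}\label{eq:sizes}
I\le\sqrt P,\qquad T^3\sqrt D=D/P^2,\qquad K\ge P\sqrt D\ge P^3.
\end{equation}
We assume in this section that $P\ge 10$. For a split prime $N\in[P,2P]$ put
\[
w_N(k)=T^{-2}\kappa_T(Nk/D).
\]
This is supported in $|k|\le K/10$, and $w_N^{(i)}\ll K^{-i}$.

To remove the main terms we write $r_F=r^\sharp+r^\flat$, where
\begin{equation}\label{eq:sharp}
r^\sharp(j)=2\eta L(1,\chi)\sum_{b\le Z}\frac{\chi(b)c_b(j)}b=\sum_{d\le Z,\ d\mid j}\alpha_d,\qquad\alpha_d\ll\frac{D^\eps}I.
\end{equation}
The second form comes from $c_b(j)=\sum_{d\mid(b,j)}d\mu(b/d)$. We compute main terms with the first form and error terms with the second. Every $b\le Z$ is prime to $D$ and to the primes in $[P,2P]$.

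\begin{myprop}\label{prop:disp}
Let $N,N'\in[P,2P]$ be split primes, and put $w=w_Nw_{N'}$. Then
\[
\sum_{k\in\mz,\ \chi(k)=1}w(k)\,r^\flat(D+Nk)\,r^\flat(D+N'k)\ll\frac{KD^\eps}I\times\begin{cases}1,&N=N',\\P^{-1/2+\theta},&N\ne N'.\end{cases}
\]
\end{myprop}
\begin{proof}
For $j\asymp D$ we have $r^\flat(j)^2\ll D^\eps(r_{1_H}(j)+I^{-2})$. So when $N=N'$, \eqref{eq:AP} with $c=N$ bounds the sum by $D^\eps(K/I+\sqrt D)$. This suffices by \eqref{eq:sizes}.

Now let $N<N'$ and $m=N'-N$. Then $1\le m\le P$ and $(m,NN')=1$. Put
\[
\cM=2\eta^2L(1,\chi)^2\,\frac{\sigma(m)}{\zeta(2)m}\int_\mr w,\qquad\mathcal E=\frac{KD^\eps}IP^{-1/2+\theta}.
\]
Substituting $r^\flat=r_F-r^\sharp$ produces four sums, two with each sign. We show that each of them is $\cM+O(\mathcal E)$.

\emph{The sum with $r_F\cdot r_F$.} Call it $S_1$. The terms with $\chi(k)=-1$ would vanish, since then $\chi(D+Nk)=-1$, and the only multiple of $D$ in the support of $w$ is $k=0$. The solutions of $N'j_1-Nj_2=Dm$ are exactly the pairs $j_1=D+Nk$, $j_2=D+N'k$ with $k\in\mz$. Define $\kappa$ by
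\[
\kappa\Big(\frac{N(D+N'k)}{Dm}\Big)=w(k)\qquad(k\in\mr).
\]
It satisfies the hypotheses of Lemma \ref{lem:annulus} with $u_0=N/m$, and $\int\kappa=\frac{NN'}{Dm}\int w$.

Let $\fn_1,\fn_2$ be prime ideals of norms $N',N$. With $x,y$ as in \eqref{eq:xy}, Lemma \ref{lem:GZ} gives
\begin{equation}\label{eq:key}
S_1=\sum_{\fa_1,\fa_2}F(x)F(y)\,\cK_m\big(z(\fa_2,\fn_1\fn_2),z(\fa_1,\overline\fn_1\fn_2)\big)+O(1).
\end{equation}
Insert \eqref{eq:pretrace}. The constant term contributes
\[
(\eta h)^2\,\frac{12\,\sigma(m)}{(N+1)(N'+1)}\,\frac{NN'}{Dm}\int w=\cM\big(1+O(P^{-1})\big),
\]
because $12h^2/D=2L(1,\chi)^2/\zeta(2)$.

For the rest of the spectrum we separate the variables. As $h$ is odd, $x$ and $y$ both lie in $H$ exactly when $xy^{-1}=\fa_1^2\fn_1^{-1}\fn_2$ and $xy=\fa_2^{-2}\fn_1^{-1}\fn_2^{-1}$ do. Hence there are cosets $C',C''$ of $H$ such that
\[
F(x)F(y)=\xi(\fn_1\fn_2)\cdot1_{C'}(\fa_1)\cdot(\xi^21_{C''})(\fa_2).
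\]
The non-constant spectrum therefore contributes at most
\[
\sqrt m\int_{(NN')}\big|\lambda_\phi(m)\,\widehat\kappa(t_\phi)\,W_{\fn_1\fn_2}(\xi^21_{C''},\phi)\,W_{\overline\fn_1\fn_2}(1_{C'},\phi)\big|\,d\phi.
\]
Split this into ranges $1+|t_\phi|\asymp U$, with $U=1,2,4,\dots$. By \eqref{eq:KS}, Lemma \ref{lem:annulus}, Cauchy's inequality and Lemma \ref{lem:linnik}, it is
\begin{align*}
&\ll D^\eps\,\frac{(mu_0)^{1/2+\theta}}{T^2I}\sum_UU^{-1/2}\Big(1+\frac U{T^2}\Big)^{-2}\Big(\frac D{P^2}+U^2\sqrt D\Big)\\
&\ll D^\eps\,\frac{P^{1/2+\theta}}{T^2I}\Big(\frac D{P^2}+T^3\sqrt D\Big)\ll\mathcal E,
\end{align*}
where the last step uses \eqref{eq:sizes}. Thus $S_1=\cM+O(\mathcal E)$.

\emph{The mixed sums.} We use Ramanujan's identity in the truncated form
\begin{equation}\label{eq:ram}
\sum_{b\le Z}\frac{c_b(m)}{b^2}=\frac{\sigma(m)}{\zeta(2)m}+O\Big(\frac{m^\eps}Z\Big),
\end{equation}
in which the tail is bounded using $|c_b(m)|\le(b,m)$. Let $S_2$ be the sum containing $r_F(D+Nk)r^\sharp(D+N'k)$. As before, the condition $\chi(k)=1$ may be dropped at a cost of $O(D^\eps)$.

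Put $j=D+Nk$. Then $j\equiv D\pmod N$, and $c_b(D+N'k)=c_b(N'j-Dm)$. The weight $w((j-D)/N)$ satisfies the hypotheses of Lemma \ref{lem:AP} with $Y=2D$ and $\Delta=D/T^2$. By \eqref{eq:sharp} there is one progression modulo $dN$ for each $d\le Z$, so the total error from \eqref{eq:AP} is $O(D^\eps Z\sqrt D/I)$. This is $O(\mathcal E)$ by \eqref{eq:sizes}. By \eqref{eq:orth}, the main term is
\[
2\eta^2L(1,\chi)^2\,\varrho(D,N)\,N\int w\cdot\sum_{b\le Z}\frac{c_b(m)}{b^2}.
\]
Since $N\varrho(D,N)=1-1/N$, \eqref{eq:ram} gives $S_2=\cM+O(\mathcal E)$. The other mixed sum is treated by exchanging $N$ and $N'$.

\emph{The sum with $r^\sharp\cdot r^\sharp$.} Call it $S_3$. At a cost of $O(D^\eps)$, replace the condition $\chi(k)=1$ by the factor $\frac12(1+\chi(k))$. By \eqref{eq:sharp} we obtain at most $Z^2$ sums over progressions, each with a coefficient $O(D^\eps I^{-2})$. In each of them the part containing $\chi(k)$ is $O(K^{1/2}D^\eps)$, by \eqref{eq:APchi} applied to positive and negative $k$ separately. The other part differs from the corresponding integral by $O(1)$. The total error is $O(D^\eps PK^{1/2}I^{-2})$, which is $O(\mathcal E)$ because $K\ge P^3$.

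The mean value over $k$ of $c_b(D+Nk)c_{b'}(D+N'k)$ is zero if $b\ne b'$, and is $c_b(Dm)=c_b(m)$ if $b=b'$. Hence
\[
S_3=2\eta^2L(1,\chi)^2\int w\cdot\sum_{b\le Z}\frac{c_b(m)}{b^2}+O(\mathcal E)=\cM+O(\mathcal E).\qedhere
\]
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
In terms of $P$, the bound to be proved is
\begin{equation}\label{eq:goal}
\frac1J\sum_i\cV(\xi1_{C_i},T)\ll\frac{D^{1+\eps}}{I\sqrt J}P^{-1/4+\theta/2}.
\end{equation}
We have $J\le I\le\sqrt P$. So if $P\le D^\eps$, this follows from Lemma \ref{lem:linnik} with $M=1$, after renaming $\eps$. Assume then that $P>D^\eps$ and that $D$ is large.

By the Riemann hypothesis for $L(s,\chi)$, there are $\gg P/\log P$ split primes $N\in[P,2P]$. Choose a prime ideal $\fn$ above each. By the pigeonhole principle there is a set $\cN$ of these primes, with
\begin{equation}\label{eq:N}
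|\cN|\gg\frac P{I\log P},
\end{equation}
for which all the $\fn$ lie in one coset of $H$. For $N\in\cN$ the coset $C_i^{-2}\fn^{-1}$ does not depend on $N$. Let $a_i(k)$ be the number of ideals of norm $k$ in this coset.

Fix $i$ and $N\in\cN$, and apply \eqref{eq:moment} with $\omega=\xi1_{C_i}$ and $\kappa=\kappa_T$. Only $k<D$ occur, so $\nu(k)=1$. By \eqref{eq:old} and Lemma \ref{lem:ball}, there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:start}
\frac cP\,\cV(\xi1_{C_i},T)\le|H|\kappa_T(0)+T^2\sum_{k\ge1}a_i(k)w_N(k)r_F(D+Nk)-\frac{12\eta^2h^2}{N+1}\int_0^\infty\kappa_T.
\end{equation}
The first term on the right is $\ll T^2D^{1/2+\eps}/I\le D^{1+\eps}/(IP^2)$.

Write $r_F=r^\sharp+r^\flat$ in the second term. We evaluate the contribution of $r^\sharp$ by applying \eqref{eq:AP} to $a_i$, with $Y=\Delta=K$. By \eqref{eq:orth} and $c_b(D)=\mu(b)$, it equals
\[
2\eta^2L(1,\chi)^2\,\frac DN\int_0^\infty\kappa_T\cdot\sum_{b\le Z}\frac{\mu(b)}{b^2}+O\Big(\frac{T^2Z\sqrt K\,D^\eps}I\Big),
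\]
where we used $\eta/I=\eta^2$. Here $T^2Z\sqrt K=T\sqrt D\le D/P^2$. Since $\int_0^\infty\kappa_T\ll1$ and $12h^2=2DL(1,\chi)^2/\zeta(2)$, the main term cancels the last term of \eqref{eq:start} up to $O(D^{1+\eps}I^{-2}P^{-3/2})$.

Now average \eqref{eq:start} over $i$ and over $N\in\cN$. Put
\[
a(k)=\frac1J\sum_ia_i(k),\qquad B(k)=\frac1{|\cN|}\sum_{N\in\cN}w_N(k)\,r^\flat(D+Nk).
\]
For $1\le k<D$ we have $a(k)=0$ unless $\chi(k)=1$. Therefore
\begin{equation}\label{eq:avg}
\frac1J\sum_i\cV(\xi1_{C_i},T)\ll PT^2\sum_{\substack{1\le k\le K\\\chi(k)=1}}a(k)|B(k)|+\frac{D^{1+\eps}}{I\sqrt P}.
\end{equation}
The last term is acceptable in \eqref{eq:goal}, since $\sqrt J\le P^{1/4}$.

The cosets $C_i^{-2}\fn^{-1}$ are distinct because $h$ is odd, so $a(k)\ll D^\eps/J$. Together with \eqref{eq:count} and $K\ge I^2$, this gives
\[
\sum_{1\le k\le K}a(k)^2\ll\frac{KD^\eps}{IJ}.
\]
On the other hand, Proposition \ref{prop:disp}, \eqref{eq:N} and $I\le\sqrt P$ give
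\[
\sum_{k\in\mz,\ \chi(k)=1}B(k)^2\ll\frac{KD^\eps}I\Big(\frac IP+P^{-1/2+\theta}\Big)\ll\frac{KD^\eps}IP^{-1/2+\theta}.
\]
Apply Cauchy's inequality in \eqref{eq:avg} and recall that $PT^2K=D$. This proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{EMV}
\bibitem[Ba]{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) 151 (2000), 1175--1216.
\bibitem[D]{D} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.
\bibitem[EMV]{EMV} J. Ellenberg, P. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.
\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.
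\bibitem[HM]{HM} G. Harcos and P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points. II}, Invent. Math. 163 (2006), 581--655.
\bibitem[H]{H} P. Humphries, \emph{Equidistribution in shrinking sets and $L^4$-norm bounds for automorphic forms}, Math. Ann. 371 (2018), 1497--1543.
\bibitem[HR]{HR} P. Humphries and M. Radziwi\l\l, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, Comm. Pure Appl. Math. 75 (2022), 1936--1996.
\bibitem[HY]{HY} P. Humphries and L. Yang, \emph{Rankin--Selberg subconvexity via spectral reciprocity}, arXiv:2606.11451.
\bibitem[Iw1]{Iw1} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. 87 (1987), 385--401.
\bibitem[Iw2]{Iw2} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.
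\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Colloq. Publ. 53, Amer. Math. Soc., 2004.
\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003), 139--183.
\bibitem[Lin]{Lin} Yu. V. Linnik, \emph{Ergodic Properties of Algebraic Fields}, Springer, 1968.
\bibitem[Liu1]{Liu1} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem[Liu2]{Liu2} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.
\bibitem[M]{M} P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. (2) 160 (2004), 185--236.
\bibitem[MR]{MR} P. Michel and D. Ramakrishnan, \emph{Consequences of the Gross--Zagier formulae: stability of average $L$-values, subconvexity, and non-vanishing mod $p$}, in Number Theory, Analysis and Geometry, Springer, 2012, 437--459.
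\bibitem[MV1]{MV1} P. Michel and A. Venkatesh, \emph{Equidistribution, $L$-functions and ergodic theory: on some problems of Yu. Linnik}, Proc. ICM 2006, Vol. II, 421--457.
\bibitem[MV2]{MV2} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. IH\'ES 111 (2010), 171--271.
\bibitem[W]{W} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985), 173--242.
\bibitem[Y]{Y} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017), 1545--1576.
\bibitem[Z]{Z} S.-W. Zhang, \emph{Gross--Zagier formula for $GL_2$}, Asian J. Math. 5 (2001), 183--290.
\end{thebibliography}
\end{document}
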